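# Online estimation of CBC parameters with guaranteed accuracy from a self-refining template bank

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a procedure that turns the output of a matched-filter search for compact binary coalescences (CBCs) into samples of the joint posterior distribution of the intrinsic and extrinsic parameters. The filtered templates define bounds on the likelihood, and the bank is refined only where these bounds cannot decide whether to keep a proposed sample. In Gaussian noise, we prove an explicit limit on the total variation error of the samples, averaged over events, with no assumption on the shape of the posterior. For identifiable analytic waveform models, the expected number of additional templates is polylogarithmic in the number of samples, the signal-to-noise ratio (SNR) and the inverse error. The results are analytical, and we report no simulation or latency measurement.

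## 1 Introduction

The alerts of the LIGO-Virgo-KAGRA collaboration tell astronomers where a merger took place and whether it may involve a neutron star. The first such information is derived from a discrete template bank, and several searches improve it with an "SNR optimizer". PyCBC maximizes the SNR numerically around the trigger [2]. GstLAL takes the 1000 nearest templates, then repeatedly keeps the loudest ones and splits them [3].

Aubin et al. [1] extended this approach to parameter estimation (PE) within the MBTA pipeline. They filter two local banks of up to 4000 and 7000 templates, each placed with a constant metric. Templates are weighted by a likelihood maximized over the extrinsic parameters, and distances are taken from Bayestar [4]. The method performs well on injections, but its error is not bounded. The authors note that the source can fall outside the local bank, and report a mass bias of about 5% at a detector-frame total mass of 200 $M_\odot$.

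Other fast methods marginalize the extrinsic parameters for each template [5, 6], integrate over large precomputed banks [7], or interpolate filter outputs [8, 9]. Neural networks and GPU samplers now reach run times of seconds [10, 11]. Their accuracy at finite cost is assessed through injections and convergence diagnostics.

Here we give a procedure for which both the error and the number of templates are bounded by proof, over the whole searched space. It is a form of adaptive rejection sampling with a squeeze test [12], on a partition refined during sampling [13, 14]. We also borrow the interpolation of filter outputs [8], the use of envelopes that may occasionally fail [16], and the averaging of posterior errors over the data [19]. Our contributions are likelihood bounds whose margins follow from the geometry of the bank alone, and an analysis of the resulting sampler that is explicit in the SNR.

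Section 2 describes the procedure, and Section 3 states its accuracy. Section 4 gives the consequences for SNR and parameter recovery, together with the cost. Section 5 lists the conditions for online use. Proofs are given in the appendices.

## 2 The self-refining bank

### 2.1 Principle

We write the whitened data of the detector network as a finite real vector $d=h+n$, where the noise $n$ has independent standard normal components. The signal is

$$h(\lambda)=\rho\,u(\theta,\omega),\qquad \|u\|=1,\qquad \lambda=(\theta,\rho,\omega).\tag{1}$$

Here $\theta\in\Theta\subset\mathbb R^D$ denotes the intrinsic parameters ($D=3$ in [1]). The optimal network SNR $\rho$ lies in $[\rho_-,\rho_+]$, with $\rho_-\ge1$. The time, phase, sky position and orientation are collected in $\omega$.

The prior $\pi$ is the product of a distribution $\pi_{\rm int}$ of $\theta$ and a distribution $\pi_{\rm ext}$ of $(\rho,\omega)$. Time and phase are uniform and independent of the other parameters, the data segment being treated as periodic. Section 3.2 covers other priors. The posterior is

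$$\frac{L(\lambda)\,\pi(d\lambda)}{Z},\qquad L=e^{\langle d,h\rangle-\rho^2/2},\qquad Z=\int L\,d\pi.\tag{2}$$

Filtering a template $\theta$ yields SNR time series from which $\langle d,u(\theta,\omega)\rangle$ follows for every $\omega$. We use the number of filtered templates as the measure of cost, since their generation drives the latency in [1].

### 2.2 Template placement

We fix, independently of the data, nested finite partitions of $\Theta$ into cells, at levels $\ell=0,1,\dots$. Level $\ell$ has a nominal size $r_\ell=2^{-\ell}r_0$. Each cell carries finitely many templates $\theta_j\in\Theta$. Those of level 0 belong to the search bank, and the others are generated only when needed.

A point $\theta$ of a cell is compared with its templates through

$$u_j=u(\theta_j,g_{\theta,j}\,\omega),\tag{3}$$

where $g_{\theta,j}$ is any prescribed shift of time and phase.

Each cell has two sets of weights, both summing to one. The weights $\alpha_j(\theta)\ge0$ serve to propose samples. The weights $\beta_j(\theta)$, of either sign, serve to test them. We assume that we know numbers $\mu_\ell\le2$, $s_\ell\le2$ and $s'_\ell$ such that, everywhere at level $\ell$,

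$$\sum_j\alpha_j\big(1-\langle u,u_j\rangle\big)\le\mu_\ell,\qquad
\Big\|u-\sum_j\alpha_ju_j\Big\|\le s_\ell,\qquad
\Big\|u-\sum_j\beta_ju_j\Big\|\le s'_\ell.\tag{4}$$

The first is a network mismatch, and the other two are interpolation errors. Convexity of the squared norm always allows $\beta=\alpha$ and $s_\ell=s'_\ell=\sqrt{2\mu_\ell}$. With all the weight on the nearest template, it is thus enough to know the minimal match of each level. Appendix A gives better weights for smooth models.

### 2.3 Filtering

We choose a safety margin $x\ge0$ and write $y_j=\langle d,u_j\rangle$ for the filter outputs. The *envelope* of level $\ell$ is

$$U_\ell(\lambda)=M_\ell(\rho)\sum_j\alpha_j\,e^{\rho y_j-\rho^2/2},\qquad M_\ell(\rho)=e^{\rho^2\mu_\ell+x\rho s_\ell}.\tag{5}$$

We call a level *resolved* at SNR $\rho$ if $(2+x)\rho^2r_\ell^2\le1$. In that case we define two *brackets*,

$$V_\ell^\pm(\lambda)=\exp\Big(\rho\sum_j\beta_jy_j-\frac{\rho^2}{2}\pm a_\ell\Big),\qquad a_\ell=(\rho+x)\rho s'_\ell+(\rho s'_\ell)^2.\tag{6}$$

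Otherwise we set $V^-_\ell=0$ and $V^+_\ell=\infty$. None of these functions requires the waveform at $\theta$.

The envelope is a mixture of single-template distributions. Since shifts in time and phase preserve $\pi_{\rm ext}$, the term $j$ of a cell $c$ has mass

$$\int_c\alpha_j\,d\pi_{\rm int}\ \times\int M_\ell(\rho)\,L(\theta_j,\rho,\omega)\,d\pi_{\rm ext}.\tag{7}$$

The second factor is an extrinsic marginalization of the type performed in [4–6]. To draw from the envelope, we select a pair $(c,j)$ in proportion to this mass. We then draw $\theta$ and $(\rho,\omega)$ from the two integrands, and apply $g_{\theta,j}^{-1}$ to $\omega$.

### 2.4 Hierarchical processing

The procedure maintains a partition of $\Theta$, initially that of level 0. In each current cell, $U$ and $V^\pm$ denote the functions of that cell's level. The following round is repeated until $N$ samples have been accepted:

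- Draw $\lambda$ in proportion to $U\,d\pi$, and draw $Y$ uniformly in $[0,U(\lambda)]$.
- If $Y\le V^-(\lambda)$, accept $\lambda$. If $Y>V^+(\lambda)$, reject it.
- Otherwise, filter the template $\theta$ and accept $\lambda$ if $Y\le L(\lambda)$. Whatever the outcome, *split* the cell: replace it by its children and filter their templates.

Only the last step uses new templates. No cell is ever discarded, so a mode far from the loudest trigger remains accessible.

## 3 Parameter estimation

### 3.1 Detector-frame PE

Noise can push the likelihood outside its bounds. With the notation $f_+=\max(f,0)$, we measure the total violation over all levels by

$$q(d)=\frac1Z\sum_{\ell\ge0}\int\Big[(L-U_\ell)_++(L-V_\ell^+)_++(V_\ell^--L)_+\Big]d\pi.\tag{8}$$

The symbol $\mathbb E$ denotes the average over sources drawn from the prior, over the noise, and over the random draws of the procedure. The total variation distance between two distributions is the largest difference between the probabilities they assign to a set.

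**Theorem 1.** *Given the data and the previous samples, each sample is distributed within total variation distance $q(d)$ of the posterior. The $N$ samples are jointly within $Nq(d)$ of $N$ independent posterior draws. Moreover,*

$$\mathbb E\,q\le\varepsilon\equiv\tau(x)\,\bar\rho\sum_{\ell\ge0}(s_\ell+2s'_\ell),\qquad \tau(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}\,(1+x^2)},\tag{9}$$

*where $\bar\rho$ is the prior mean of $\rho$. For any data with $\|d\|\le x$, we have $q(d)=0$ and the samples are exact.*

The proof is given in Appendix B. It requires neither a constant metric nor a unimodal posterior. It also allows the integrable singularities of the prior at equal masses and zero spin, which are clipped in [1].

Two variants follow because $q$ is nonnegative. If the true population has density at most $K$ relative to the prior, the mean error is at most $K\varepsilon$. If events are selected with overall probability $P_{\rm det}$, the mean error among selected events is at most $\varepsilon/P_{\rm det}$. A small increase of $x$ compensates for either factor.

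### 3.2 Source-frame PE

Let $\sigma(\theta,\omega)$ be the network SNR at unit distance. Each sample has a luminosity distance $d_L=\sigma/\rho$, hence a redshift and source-frame masses. Total variation cannot increase under a mapping, so Theorem 1 applies to these quantities. The approximate factorization of masses, spin and distance used in [1] is not needed.

A prior uniform in Euclidean volume reads $d_L^2\,dd_L=\sigma^3\rho^{-4}d\rho$. It has the product form of Section 2.1 whenever $\sigma$ is a function of $\theta$ times a function of sky position and orientation. This holds for inspirals with leading-order amplitude on a fixed frequency band. It also holds for any dominant-mode model if the noise spectra have a common shape.

Any other prior $w\pi$ with $w\le w_{\max}$, such as a cosmological one, is obtained by keeping each sample with probability $w/w_{\max}$. The argument of Appendix B then applies with a factor $w$ in the integrals of the likelihood and of its violations. It bounds the mean error under the new prior by $w_{\max}\varepsilon$.

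### 3.3 Source classification and properties

A source class, a property such as HasMassGap, and a region of the sky are all subsets of the parameter space. By Theorem 1, the fraction of samples in any such subset estimates its posterior probability with a bias of at most $q(d)$. As in [1], the probability of terrestrial origin must be taken from the search.

## 4 Results

### 4.1 SNR

Given the data, the true parameters are themselves a posterior draw. They are therefore exchangeable with $N$ exact samples, which is the basis of rank tests [20]. Let $F(\theta)$ be the network SNR recovered by the template $\theta$. Among $N+1$ exchangeable values, a given one is the strict maximum with probability at most $1/(N+1)$. Theorem 1 then gives, for our samples $\theta^{(i)}$,

$$\Pr\Big[\max_{i\le N}F(\theta^{(i)})\ge F(\theta_{\rm true})\Big]\ge\frac N{N+1}-N\varepsilon.\tag{10}$$

Filtering 99 samples thus recovers at least the SNR of the true template with probability at least $0.99-99\varepsilon$, however loud the signals are.

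### 4.2 Parameter recovery

For the same reason, the rank of the true value of any parameter among the samples is within $N\varepsilon$ of uniform, ties being broken at random. This bounds the systematic deviation of every probability–probability plot made with injections drawn from the prior.

As an example, consider a network minimal match of 96.5% at level 0, the nominal value of the MBTA search bank. Let the mismatch decrease by a factor of four per level, and take $\bar\rho=12$ and $s_\ell=s'_\ell=\sqrt{2\mu_\ell}$. Equation 9 gives $\varepsilon\le19.05\,\tau(x)$:

| $x$ | 4 | 5 | 6 |
|---|---|---|---|
| upper bound on $\varepsilon$ | $1.5\times10^{-4}$ | $1.1\times10^{-6}$ | $3.2\times10^{-9}$ |

### 4.3 Number of templates

We call the bank *regular of order* $p\ge2$ if there are constants $A\ge1$ and $b$ such that:

- **(R1)** $\mu_\ell\le r_\ell^2$, $s_\ell\le r_\ell^2$ and $s'_\ell\le r_\ell^p$.
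- **(R2)** For any unit signal $u^*$ of the model and any $\gamma>0$, at most $A(1+\gamma/r_\ell)^D$ cells of level $\ell$ carry a template with $\|u(\theta_j,\omega)-u^*\|\le\gamma$ for some $\omega$.
- **(R3)** The children of a cell carry at most $b$ new templates.

Let $Q$ be the size of a set of model signals that has a member within distance 1 of every model signal. We define

$$\Lambda=1+\sqrt{8\ln(NQ)},\qquad J=1+\lfloor\log_2(\rho_+/\rho_-)\rfloor,\qquad B=2+x.$$

We write $\mathbb E'[\,\cdot\,]=\mathbb E[\,\cdot\,\mathbf 1_{q\le1/2}]$. By Markov's inequality, this leaves out data of probability at most $2\varepsilon$.

**Theorem 2.** *For a regular bank, the procedure filters at most $(b+1)N_{\rm split}$ new templates, where the number of splits satisfies*

$$\mathbb E'N_{\rm split}\le C_D\,A\,J\,B^{D/2}\Big[\ln(2+BN\rho_+r_0)+\Lambda^D+(N\Lambda^p)^{D/(D+p)}\Big].\tag{11}$$

*The constant $C_D$ depends only on $D$. The number of rounds satisfies $\mathbb E'N_{\rm round}\le(6+2\varepsilon)N+\mathbb E'N_{\rm split}$.*

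The proof is given in Appendix C. To apply it, we call a model *identifiable* if, for some $c_0>0$ and all parameter values,

$$\|u(\theta,\omega)-u(\theta',\omega')\|\ge c_0\|\theta-\theta'\|_\infty.\tag{12}$$

This expresses that the match metric is nondegenerate and that distinct intrinsic parameters give distinct waveforms.

**Corollary.** *Consider an identifiable dominant-mode model on a box $\Theta$, with $D\ge2$. Let $0<\delta<1$ and $\mathcal L=\ln(3N\rho_+/\delta)$. The bank and the margin can be chosen so that the $N$ samples are, on average, jointly within $\delta$ of independent posterior draws. The number of new templates, averaged with $\mathbb E'$, is then*

- $O\big(N^{D/(D+p)}\mathcal L^{1+3D/4}\big)$ *if $u$ has $p\ge2$ bounded derivatives in $\theta$;*
- $O\big(\mathcal L^{1+7D/4}\big)$ *if $u$ is analytic in $\theta$ on the closed box.*

*Smoothness is understood uniformly in $\omega$. The implied constants do not depend on $N$, $\rho_\pm$, $\delta$ or the prior.*

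The bank is constructed in Appendix A. For $D=3$, two derivatives give a growth of $N^{3/5}$ up to logarithms. Frequency-domain post-Newtonian inspirals on a fixed band are analytic in the chirp mass, symmetric mass ratio and common aligned spin.

### 4.4 Comparison with earlier methods

A method that weights or selects filtered points needs at least $N$ templates to return $N$ distinct intrinsic samples. This includes [1], dot-PE [7], and the importance reweighting of neural posteriors [10]. The integration error of dot-PE decreases as a power of the bank size. Our template count grows more slowly than $N$, and only polylogarithmically with $1/\delta$.

In the statistical literature, Achddou et al. [15] obtain near-minimax rejection rates for Hölder densities of exponent at most one. Their sampler evaluates the density at every proposal. Its bound depends polynomially on the inverse of the minimum of the density, which for a loud CBC signal is exponentially large in $\rho^2$.

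Local approximation Markov chains [17, 18] do use fewer model evaluations than steps. Their samples are correlated, and their guarantees concern a fixed target as the chain grows. We are not aware of an earlier result that combines nearly independent samples, a global error bound, and a template count polylogarithmic in the SNR, the sample size and the inverse error.

## 5 Conditions for an online implementation

Several conditions limit the scope of these results.

- Equations 9 and 11 assume Gaussian noise of known spectrum and a correct waveform model. The exactness statement for $\|d\|\le x$ holds for any data, but requires a large margin.
- The bounds of Equation 4 must be established beforehand for the model and spectra in use. The level 0 time series must be kept by the search, or recomputed at additional cost.
- We count templates and rounds, and assume exact draws from the envelope. Such draws can be made by rejection from any dominating function without new templates. If a numerical marginalization is used instead, its error must be added.
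- Distances require the amplitude $\sigma$ at each sample. It is explicit for inspirals, and must be supplied separately for other models.
- The constants in Equation 11 are pessimistic near the detection threshold. We have not shown that a typical present-day event needs fewer than the 11000 templates of [1], or less time than in [10, 11].

## 6 Conclusion

We have shown how to refine a search bank so that it produces samples of the full CBC posterior with a proven error bound. The same bound covers source-frame masses, sky localization and source classification, and it implies a guarantee on the recovered SNR. For identifiable analytic models, the number of additional templates is polylogarithmic in the sample size, the SNR and the inverse error. The latency of an implementation remains to be measured.

## Appendix A: Construction of a regular bank

We rescale $\Theta$ to a cube and take as cells the cubes of side $\zeta_\ell=2^{-\ell}\zeta_0$. No time or phase shift is needed for the Corollary. The $\alpha_j$ are the multilinear interpolation weights of the $2^D$ corners. For $\ell\ge1$, the $\beta_j$ are the tensor Lagrange weights of $p$ Chebyshev nodes per axis.

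Let $K_m$ bound $\|\partial^mu/\partial\theta_a^m\|$ for every axis $a$. In one dimension, linear interpolation has error at most $K_2\zeta^2/8$ and operator norm 1. Chebyshev interpolation has error at most $2(\zeta/4)^pK_p/p!$ and operator norm at most $1+(2/\pi)\ln p\le p$. These classical bounds extend to vectors by projecting on an arbitrary unit vector. Interpolating one axis at a time, and using $1-\langle u,u_j\rangle=\|u-u_j\|^2/2$, we can satisfy Equation 4 with

$$\mu_\ell\le\tfrac12(DK_1\zeta_\ell)^2,\qquad s_\ell\le\tfrac18DK_2\zeta_\ell^2,\qquad s'_\ell\le2Dp^{D-1}\frac{K_p}{p!}\Big(\frac{\zeta_\ell}4\Big)^p.\tag{A1}$$

Hence (R1) holds with $r_\ell=\kappa\zeta_\ell$ for a large enough constant $\kappa$. We also require $r_0\ge1$, so that level 0 can use $\beta=\alpha$ and needs only its corners. For an analytic model, Cauchy's estimates give $K_p\le C^pp!$, and $\kappa$ can be chosen independently of $p$.

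By Equation 12, a template counted in (R2) lies within $\gamma/c_0$ of the intrinsic parameters of $u^*$. At most $(2+2\gamma/(c_0\zeta_\ell))^D$ closed cells meet this region. This gives (R2) with $A=(2\max(1,\kappa/c_0))^D$. Condition (R3) holds with $b=2^D(2^D+p^D)\le2(2p)^D$.

A dominant-mode signal is determined by $\theta$, together with a complex amplitude and an arrival time in each of the $n_{\rm det}$ detectors. Grids in these variables give $Q=O(\rho_+^{D+3n_{\rm det}})$, so $\Lambda=O(\mathcal L^{1/2})$. We also have $J=O(\mathcal L)$. By (R1),

$$\varepsilon\le\tfrac43\,\tau(x)\,\rho_+\,(r_0^2+2r_0^p).$$

Therefore some $x=O(\mathcal L^{1/2})$ ensures $N\varepsilon\le\delta$, whenever $p=O(\mathcal L)$.

Substitution in Equation 11 proves the first part of the Corollary. For the second, we take $p=\max(2,\lceil\ln N\rceil)$. Then $N^{D/(D+p)}\le e^D$ and $b=O(\mathcal L^D)$. ∎

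## Appendix B: Error calculation

### B.1 Violations of the bounds

Let $\mathbb E_0$ be the average over pure noise, $d=n$. For any vector $v$ and nonnegative function $f$, completing the square gives

$$\mathbb E_0\big[e^{\langle d,v\rangle-\|v\|^2/2}f(d)\big]=\mathbb E_0f(v+n).\tag{B1}$$

In particular, $\mathbb E f=\mathbb E_0[Zf]$, $\mathbb E_0L=1$ and $\mathbb E_0U_\ell=M_\ell$.

**Lemma.** *Let $\|h\|=\rho$, and let $\bar h$ be a vector such that $\Delta=h-\bar h$ has norm at most $\rho s$. Put $G=e^{\langle d,\bar h\rangle-\rho^2/2}$ and $a=(\rho+x)\rho s+\rho^2s^2$.*

*(i) If $\langle h,\Delta\rangle\le m$, then $\mathbb E_0(L-Ge^{m+x\rho s})_+\le\rho s\,\tau(x)$.*

*(ii) We have $\mathbb E_0G\le e^a$ and $\mathbb E_0(Ge^{-a}-L)_+\le\rho s\,\tau(x)$.*

*Proof.* We have $\ln(L/G)=\langle d,\Delta\rangle$. The variable $\langle n,\Delta\rangle$ is centered normal, with standard deviation at most $\rho s$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Then

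$$\mathbb E_0\big(\pm\langle n,\Delta\rangle-x\rho s\big)_+\le\rho s\,[\varphi(x)-x\Phi(-x)]\le\rho s\,\tau(x),\tag{B2}$$

where the last step is the Mills ratio inequality $\Phi(-x)\ge x\varphi(x)/(1+x^2)$.

For (i), the inequality $(1-e^{-y})_+\le y_+$ gives

$$(L-Ge^{m+x\rho s})_+\le L\,\big(\langle d,\Delta\rangle-m-x\rho s\big)_+.$$

We apply Equation B1 with $v=h$, followed by Equation B2.

For (ii), note that $\|\bar h\|^2-\rho^2=\|\Delta\|^2-2\langle h,\Delta\rangle\le2a$. Hence $Ge^{-a}\le e^{\langle d,\bar h\rangle-\|\bar h\|^2/2}$, which proves the first claim. It also gives

$$(Ge^{-a}-L)_+\le e^{\langle d,\bar h\rangle-\|\bar h\|^2/2}\,\big(-\langle d,\Delta\rangle-a\big)_+.$$

We apply Equation B1 with $v=\bar h$. Since $-\langle\bar h,\Delta\rangle=\|\Delta\|^2-\langle h,\Delta\rangle\le a-x\rho s$, Equation B2 completes the proof. ∎

We first take $\bar h=\rho\sum_j\alpha_ju_j$, for which Equation 4 gives $\langle h,\Delta\rangle\le\rho^2\mu_\ell$. Convexity of the exponential gives $U_\ell\ge M_\ell G$, so (i) bounds the violation of the envelope.

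We then take $\bar h=\rho\sum_j\beta_ju_j$, and apply (i) with $m=\rho^2s'_\ell$, as well as (ii). Unresolved brackets are never violated. For every $\lambda$ we obtain

$$\mathbb E_0(L-U_\ell)_+\le\rho s_\ell\tau,\qquad \mathbb E_0(L-V^+_\ell)_+\le\rho s'_\ell\tau,\qquad\mathbb E_0(V^-_\ell-L)_+\le\rho s'_\ell\tau.\tag{B3}$$

Since $\mathbb Eq=\mathbb E_0[Zq]$, integrating over the prior and summing over levels proves Equation 9. If $\|d\|\le x$, then $|\langle d,\Delta\rangle|\le x\rho s$ for both choices of $\bar h$. No bound is violated, and $q=0$.

### B.2 Distribution of the samples

We fix the data and assume $q<1$, since the statement is otherwise empty. A round with partition $\mathcal P$ accepts a point in $d\lambda$ with probability $L_{\mathcal P}\,\pi(d\lambda)/W_{\mathcal P}$, where

$$L_{\mathcal P}=\min\{U,\max\{V^-,\min\{V^+,L\}\}\},\qquad W_{\mathcal P}=\int U\,d\pi.$$

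Pointwise, we have

$$(L_{\mathcal P}-L)_+\le(V^--L)_+,\qquad (L-L_{\mathcal P})_+\le(L-U)_++(L-V^+)_+.$$

Let $I_1$ and $I_2$ be the integrals of the two left-hand sides. Equation 8 includes every level, so both are at most $qZ$, however $\mathcal P$ was reached. In particular,

$$Z_{\mathcal P}\equiv\int L_{\mathcal P}\,d\pi=Z+I_1-I_2\ge(1-q)Z.\tag{B4}$$

The overlap of the normalized densities satisfies

$$\int\min\Big(\frac{L_{\mathcal P}}{Z_{\mathcal P}},\frac LZ\Big)d\pi\ge\frac{Z-I_2}{\max(Z,Z+I_1-I_2)}\ge1-\frac{\max(I_1,I_2)}Z\ge1-q.$$

Their total variation distance is thus at most $q$.

The mass $W_{\mathcal P}$ is at most $e^{\|d\|^2/2}\sup_\ell M_\ell(\rho_+)$. The acceptance probability is therefore bounded away from zero, and a sample is accepted almost surely. Given the past, its distribution is a mixture of the distributions $L_{\mathcal P}\pi/Z_{\mathcal P}$, so it is also within $q$ of the posterior. Coupling the samples one after another to independent posterior draws gives the joint bound $Nq$. This proves Theorem 1. ∎

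## Appendix C: Cost calculation

### C.1 Probability of splitting a cell

For a cell $c$ of level $\ell$, the mass left undecided by the brackets is

$$\Gamma_c=\int_{\theta\in c}\big(\min(U_\ell,V^+_\ell)-V^-_\ell\big)_+\,d\pi.$$

While $c$ belongs to $\mathcal P$, a round splits it with probability $\Gamma_c/W_{\mathcal P}$.

We fix data with $q\le1/2$, and let $X$ be the sum of $1/W_{\mathcal P}$ over all executed rounds. Summing the conditional acceptance probabilities and using Equation B4 gives

$$N=\mathbb E\Big[\sum_{\rm rounds}\frac{Z_{\mathcal P}}{W_{\mathcal P}}\,\Big|\,d\Big]\ge\frac Z2\,\mathbb E[X\mid d].\tag{C1}$$

In the same way, the probability that $c$ is ever split is at most $\Gamma_c\,\mathbb E[X\mid d]\le2N\Gamma_c/Z$.

We divide the SNR range into the $J$ shells $(\rho_k/2,\rho_k]$, with $\rho_k=2^{-k}\rho_+$. Let $\Gamma_{c,k}$ be the part of $\Gamma_c$ coming from shell $k$. The function $y\mapsto\min(Z,y)$ is subadditive, so

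$$\mathbb E'N_{\rm split}\le2\sum_k\sum_\ell S_{k\ell},\qquad S_{k\ell}=\sum_{c\text{ of level }\ell}\mathbb E_0\min(Z,N\Gamma_{c,k}).\tag{C2}$$

We now fix a shell and put $t_\ell=\sqrt B\,\rho_kr_\ell$. From (R1) and $\rho\ge1$, we have $M_\ell\le e^{t_\ell^2}$ throughout the shell. If $t_\ell\le1$, the level is resolved there and $a_\ell\le B(\rho r_\ell)^p\le t_\ell^p$.

### C.2 Fine levels

For $t_\ell\le1$, part (ii) of the Lemma gives

$$\mathbb E_0(V_\ell^+-V_\ell^-)\le e^{2a_\ell}-1\le(e^2-1)\,a_\ell.$$

Therefore

$$S_{k\ell}\le7Nt_\ell^p.\tag{C3}$$

### C.3 Coarse levels

At coarse levels the envelope can be exponentially loose. We show that only cells near the signal matter, using a covering argument in the manner of Le Cam [21].

Let $\hat h$ be the closest to $d$ among the $Q$ covering signals. Suppose that $d=v+n$ for a model signal $v$, and let $v'$ be a covering signal within distance 1 of $v$. A covering signal $v''$ at distance $y\ge1$ from $v$ can be selected only if $2\langle n,v''-v'\rangle\ge y^2-1$. Since $\|v''-v'\|\le y+1$, this has probability at most $e^{-(y-1)^2/8}$. With $R=\Lambda+3t_\ell$, a union bound gives

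$$\Pr\big[\|\hat h-v\|>R\big]\le Q\,e^{-(R-1)^2/8}\le e^{-t_\ell^2}/N.\tag{C4}$$

Let $E_c$ be the event that $\hat h$ lies within $R$ of some signal $\rho\,u(\theta_j,\omega)$, where $\theta_j$ is a template of $c$ and $\rho$ is in the shell. We use

$$\min(Z,N\Gamma_{c,k})\le Z\,\mathbf 1_{E_c}+N\Gamma_{c,k}\,(1-\mathbf 1_{E_c}).$$

In the second term, we bound the integrand of $\Gamma_{c,k}$ by $U_\ell$. We apply Equation B1 with $v=\rho u_j$ to each of its components, followed by Equation C4. The average of this term is at most $\pi_{\rm int}(c)$, which sums to 1 over the level.

For the first term, we use

$$\Big\|\frac{\hat h}{\|\hat h\|}-\frac v{\|v\|}\Big\|\le\frac{2\|\hat h-v\|}{\|v\|}.$$

Every cell for which $E_c$ occurs is thus counted by (R2), with $u^*=\hat h/\|\hat h\|$ and $\gamma=4R/\rho_k$. Since $\mathbb E_0Z=1$, we obtain at any level

$$S_{k\ell}\le1+AB^{D/2}\big(13+4\Lambda/t_\ell\big)^D.\tag{C5}$$

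### C.4 Sum over levels

We set $t_*=\min\{1,(\Lambda^D/N)^{1/(D+p)}\}$, so that $t_*\ge1/N$. By Equation C3, the levels with $t_\ell\le t_*$ contribute at most

$$10Nt_*^p\le10\,(N\Lambda^p)^{D/(D+p)}.$$

There are $O(\ln(2+BN\rho_+r_0))$ other levels. Over these,

$$\sum_\ell(\Lambda/t_\ell)^D\le2(\Lambda/t_*)^D\le2\Lambda^D+2(N\Lambda^p)^{D/(D+p)}.$$

We insert this in Equation C5, using $(y+y')^D\le2^D(y^D+y'^D)$. Summing over the $J$ shells gives Equation 11.

It remains to count the rounds that neither accept nor split. These have $Y>V^+$. By Equation C1, the $\mathbb E'$ average of their number is at most

$$2N\sum_\ell\int\mathbb E_0(U_\ell-V^+_\ell)_+\,d\pi.$$

Only resolved levels contribute. For these,

$$\mathbb E_0(U_\ell-V_\ell^+)_+\le M_\ell-1+\mathbb E_0(L-U_\ell)_++\mathbb E_0(L-V_\ell^+)_+.$$

At each $\rho$, we have $M_\ell-1\le(e-1)B\rho^2r_\ell^2$ on resolved levels, and these terms sum to at most $\tfrac43(e-1)<2.5$. By Equation B3, the other terms contribute at most $\varepsilon$. Adding the $N$ acceptances and the splits proves the bound on the number of rounds, and hence Theorem 2. ∎
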